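\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,dx}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{A short proof of global well-posedness for the focusing Gross--Pitaevskii equation in the Zhidkov space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Athanassoulis recently proved that the focusing Gross--Pitaevskii equation on the line is globally well-posed in the Zhidkov space, in the energy space and in $1+H^1$, with explicit exponential bounds. We give a short proof of the whole theorem, with the same growth bounds. We keep the net mass transfer function of that work but need no modified derivative. The ordinary local conservation laws of mass and energy are read through the real and imaginary parts of one complex integral. The Cauchy--Schwarz inequality for this integral produces a single scalar, which controls the gradient, the density and the amplitude, and which satisfies a linear differential inequality.

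\medskip\noindent\textbf{MSC 2020:} 35Q55 (primary), 35A01, 35B45 (secondary).
\end{abstract}

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{eq:gp}
 iu_t+u_{xx}+q(|u|^2-1)u=0,\qquad u(0)=u_0,\qquad q>0,
\end{equation}
on the real line. The data need not vanish at infinity, as in the study of modulation instability \cite{BF}. Mass and energy may then both be infinite, so the usual proof of global existence is unavailable.

There are three natural phase spaces, $1+H^1\subset\E_1\subset X^1$. The largest is the Zhidkov space
\[
 X^1=\{v\in L^\infty(\R):v_x\in L^2(\R)\},\qquad \|v\|_{X^1}=\|v\|_\infty+\|v_x\|_2,
\]
with its norm distance $d_{X^1}$. The energy space is
\[
 \E_1=\{v\in H^1_{\rm loc}(\R):v_x,\ |v|^2-1\in L^2(\R)\},\qquad
 d_{\E_1}(v,w)=\|v-w\|_{X^1}+\big\||v|^2-|w|^2\big\|_2 .
\]
On the affine space we put $d_{1+H^1}(v,w)=\|v-w\|_{H^1}$, where $\|g\|_{H^1}^2=\|g\|_2^2+\|g_x\|_2^2$.

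\subsection{State of the art}
These spaces and their local theory go back to Zhidkov \cite{Zh}, Gallo \cite{Ga} and G\'erard \cite{Ge}. For the focusing sign, Biondini and Kova\v{c}i\v{c} \cite{BK} developed inverse scattering on a constant background. Kotani, Wang, Xu and Zhang \cite{KWXZ} used integrability to construct a global flow on the modulation space $M^5_{\infty,1}$, which does not contain $X^1$.

Theorem~\ref{thm:main} below is due to Athanassoulis \cite[Theorem~1]{A}, and we know of no other proof. We take from \cite{A} the net mass transfer function $F$, the identities \eqref{eq:balance} and \eqref{eq:cancel}, and the use of $F_{xx}$ to estimate density increments. All of these are proved here. The proof in \cite{A} differentiates $\|u_x\|_2^2$ and $\|F_x\|_2^2$ along rough solutions, establishes an exact norm identity for the modified derivative $u_x+\frac q2Fu$, and converts the resulting bounds back to $u_x$. We dispense with these steps. The kinetic balance becomes an integration by parts in the usual local energy law, and the scalar inequality \eqref{eq:im} does the work of the modified derivative. We do not treat the other nonlinearities considered in \cite{A}.

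Keeping both the real and the imaginary part in the Cauchy--Schwarz inequality is a known device. With the weight $x$ in place of $F$, it gives the refined uncertainty principle behind Lushnikov's blow-up criterion; see Holmer, Platte and Roudenko \cite[Section~3.1]{HPR}. Banica \cite[Section~2.1]{Ba} has a related bound for a weighted current in terms of the energy.

\subsection{Main result and the idea behind it}
For a datum $u_0\in X^1$ we abbreviate
\[
 A=\|u_0\|_\infty,\qquad k_0=\|\partial_xu_0\|_2,\qquad M=M(t)=e^{qA^2|t|}.
\]

\begin{theorem}[Athanassoulis]\label{thm:main}
Let $q>0$. Each $u_0\in X^1$ gives rise to exactly one global mild solution $u\in C(\R;X^1)$ of \eqref{eq:gp}, written $u(t)=\Phi_tu_0$. At every time,
\begin{align}
 \|u_x(t)\|_2&\le k_0(2M-1),\label{eq:kin}\\
 \|u(t)\|_\infty&\le A+4q^{-1/6}k_0^{2/3}M^{2/3}.\label{eq:amp}
\end{align}
If $u_0\in\E_1$, then $u\in C(\R;\E_1)$, the energy $\|u_x\|_2^2-\frac q2\||u|^2-1\|_2^2$ is constant, and
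\begin{equation}\label{eq:den}
 \big\||u(t)|^2-1\big\|_2\le DM,\qquad\text{where } D=\big\||u_0|^2-1\big\|_2+\sqrt{8/q}\;k_0 .
\end{equation}
If $u_0\in1+H^1$, then $u-1\in C(\R;H^1)$ and
\begin{equation}\label{eq:aff}
 \|u(t)-1\|_{H^1}\le\|u_0-1\|_{H^1}+(D+2k_0)(M-1).
\end{equation}
Finally, let $Y$ be any of the three spaces, let $R,T>0$, and let $u_0,v_0\in Y$ satisfy $d_Y(u_0,1)<R$ and $d_Y(v_0,1)<R$. Then
\begin{align}
 d_Y(\Phi_tu_0,1)&\le C_{q,R}\,M(t)\qquad(t\in\R),\label{eq:growth}\\
 \sup_{|t|\le T}d_Y(\Phi_tu_0,\Phi_tv_0)&\le C_{q,R,T}\,d_Y(u_0,v_0).\label{eq:lip}
\end{align}
\end{theorem}

\begin{remark}[Idea of the proof: one complex number]
Let $F$ be the $L^2$ primitive of $|u(t)|^2-|u_0|^2$, and consider
\[
 z=\int F\,\bar uu_x\dd .
\]
By conservation of energy, $\re z$ governs the growth of $\|u_x\|_2$. By conservation of mass, $\im z$ governs the growth of $\|F\|_2$. Estimating each part by $|z|\le A\|F\|_2\|u_x\|_2$ already rules out blow-up, but with the rate $2qA^2$. The two parts cannot both be as large as $|z|$, and using this fact gives the rate $qA^2$ of the theorem.
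\end{remark}

\section{Functional framework}

The space $X^1$ is a Banach algebra. Functions in $\E_1$ are bounded, since $|v|-1\in H^1$. The inclusions $1+H^1\subset\E_1\subset X^1$ are Lipschitz on bounded sets, because $\|g\|_{X^1}\le2\|g\|_{H^1}$ and $\||v|^2-|w|^2\|_2\le(\|v\|_\infty+\|w\|_\infty)\|v-w\|_2$.

Let $S(t)=e^{it\partial_x^2}$. For $v\in X^1$, the Fourier transform of $S(t)v-v$ is $\mu_t\widehat{v_x}$, where
\[
 \mu_t(\xi)=\frac{e^{-it\xi^2}-1}{i\xi},\qquad (1+|\xi|)\,|\mu_t(\xi)|\le2+\sqrt{2|t|}.
\]
Hence $\|S(t)v-v\|_{H^1}$ is at most $(2+\sqrt{2|t|})\|v_x\|_2$, and it tends to $0$ as $t\to0$ by dominated convergence. So $S$ is a strongly continuous group on $X^1$, as in \cite{Ga}.

A \emph{mild solution} on an interval $J\ni0$ is a function $u\in C(J;X^1)$ with
\[
 u(t)=S(t)u_0+\int_0^tS(t-s)N(u(s))\,ds,\qquad N(v)=iq(|v|^2-1)v .
\]
We call it \emph{classical} if also $u_t,u_{xx}\in C(J;X^1)$.

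\begin{lemma}[Local theory]\label{lem:local}
\textup{(i)} Each $u_0\in X^1$ has a unique maximal mild solution $u$, defined on an open interval $I\ni0$, and $\|u(t)\|_{X^1}\to\infty$ at any finite endpoint of $I$.

\textup{(ii)} If two mild solutions on $J\subset[-T,T]$ have $X^1$ norm at most $B$, then on $J$ they satisfy $\|u(t)-v(t)\|_{X^1}\le C_{q,B,T}\|u_0-v_0\|_{X^1}$.

\textup{(iii)} On each compact interval $J$ with $0\in J\subset I$, the solution $u$ is a limit in $C(J;X^1)$ of classical solutions.
\end{lemma}

\begin{proof}
We use Segal's theorem \cite{Se}, \cite[Chapter~6, Theorems~1.4 and~1.5]{Pa}. It concerns a strongly continuous group with generator $G$ on a real Banach space, and a $C^1$ map $N$ of that space which is Lipschitz on bounded sets. It states that (i) holds, and that for $u_0$ in the domain of $G$ the solution is $C^1$ in time, stays in that domain, and satisfies $u_t=Gu+N(u)$. In our case $N$ is a real polynomial map of the algebra $X^1$, and $Gv=iv_{xx}$. Part (ii) is Gronwall's inequality for the difference of the Duhamel formulas.

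For (iii), approximate $u_0$ by data in the domain of $G$, which is dense. By (ii) with $B=1+\sup_J\|u\|_{X^1}$, solutions with data close enough to $u_0$ cannot reach the norm $B$ within $J$. They therefore exist on $J$ by (i), and converge to $u$ by (ii).
\end{proof}

\begin{lemma}[Two calculus facts]\label{lem:calc}
\textup{(i)} If $g\in L^2(\R)$ and $g_x\in L^1(\R)$, then $\int g_x\dd=0$.

\textup{(ii)} If $g\in C^1(I;L^2)$ and $|\re\langle g,g_t\rangle|\le\beta(t)\|g\|_2$ with $\beta\ge0$, then $r=\|g\|_2$ is locally Lipschitz and $|r'|\le\beta$ almost everywhere.
\end{lemma}

\begin{proof}
In (i), $g$ has limits at $\pm\infty$, and they vanish because $g\in L^2$. In (ii), $r$ is locally Lipschitz because $g$ is. Where $r>0$ we have $rr'=\re\langle g,g_t\rangle$. A zero of $r$ is a minimum, so $r'=0$ there if the derivative exists.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

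Let $u$ be the maximal solution, defined on $I$. Put
\[
 n=|u|^2,\quad n_0=|u_0|^2,\quad j=2\im(\bar uu_x),\quad k=\|u_x\|_2,\quad F(t)=-\int_0^tj(s)\,ds .
\]
Note that $2\bar uu_x=n_x+ij$. The map $v\mapsto\bar vv_x$ is Lipschitz from bounded subsets of $X^1$ to $L^2$. In particular $n_x,j\in C(I;L^2)$ and $F\in C^1(I;L^2)$.

\medskip\noindent\textbf{Step 1. The conservation laws.}
We claim that
\begin{equation}\label{eq:balance}
 F_x=n-n_0,\qquad k^2-k_0^2=-\frac q2\int F\,(n+n_0)_x\dd .
\end{equation}
Both identities pass to limits in $C(J;X^1)$, so by Lemma~\ref{lem:local}(iii) we may take $u$ classical. Substituting $u_{xx}=-iu_t-q(n-1)u$ in the right-hand sides below verifies the local laws of mass and energy:
\[
 n_t=-j_x,\qquad \partial_t\Bigl(|u_x|^2-\frac q2(n-1)^2\Bigr)=\partial_x\bigl(2\re(\bar u_xu_t)\bigr).
\]
Integrate them in time. The first gives $F_x=n-n_0$. The second, with $W=\int_0^t2\re(\bar u_xu_t)\,ds\in L^2$, gives $|u_x|^2-|\partial_xu_0|^2=W_x+\frac q2F_x(n+n_0-2)$, that is,
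\[
 |u_x|^2-|\partial_xu_0|^2+\frac q2F(n+n_0)_x=\partial_x\Bigl[W+\frac q2F(n+n_0-2)\Bigr].
\]
The left side is in $L^1$ and the bracket is in $L^2$, so Lemma~\ref{lem:calc}(i) proves \eqref{eq:balance}.

Return to a general mild solution. Since $F$ and $F_{xx}=(n-n_0)_x$ belong to $C(I;L^2)$, we have $F\in C(I;H^2)$. Lemma~\ref{lem:calc}(i) for $g=F^3$ gives
\begin{equation}\label{eq:cancel}
 \int F^2n\dd=\int F^2n_0\dd\le\rho^2,\qquad\text{where }\rho=A\|F\|_2 .
\end{equation}

\medskip\noindent\textbf{Step 2. The a priori bound.}
Define
\[
 z=\int F\,\bar uu_x\dd,\qquad z_0=\int F\,\bar u_0\,\partial_xu_0\dd,\qquad \Lambda=2k_0+q\rho .
\]
By \eqref{eq:cancel} and Cauchy--Schwarz, $|z|\le\rho k$ and $|z_0|\le\rho k_0$. The second identity in \eqref{eq:balance} therefore yields
\begin{equation}\label{eq:re}
 k^2=k_0^2-q\re(z+z_0)\le k_0^2+q\rho k_0-q\re z .
\end{equation}
Insert this in $|z|^2\le\rho^2k^2$, and use $-as-s^2\le a^2/4$ with $a=q\rho^2$ and $s=\re z$:
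\begin{equation}\label{eq:im}
 (\im z)^2\le\rho^2(k_0^2+q\rho k_0)-q\rho^2\re z-(\re z)^2\le\tfrac14\rho^2\Lambda^2 .
\end{equation}
On the other hand, $F_t=-j$ gives $\langle F,F_t\rangle=-2\im z$. Lemma~\ref{lem:calc}(ii) for $g=AF$ now shows that $|\rho'|\le A^2\Lambda$, so $|\Lambda'|\le qA^2\Lambda$ almost everywhere. As $\Lambda(0)=2k_0$, we conclude that
\begin{equation}\label{eq:Lambda}
 \Lambda(t)\le2k_0M(t)\qquad(t\in I).
\end{equation}

\medskip\noindent\textbf{Step 3. Gradient, density and amplitude.}
Each of these is controlled by $\Lambda$. From \eqref{eq:re} we get $k^2-k_0^2\le q\rho(k+k_0)$, and hence $k\le k_0+q\rho=\Lambda-k_0$. With \eqref{eq:Lambda}, this is \eqref{eq:kin}.

Next, $\delta=\|n-n_0\|_2=\|F_x\|_2$ satisfies
\begin{equation}\label{eq:delta}
 \delta^2=-\int FF_{xx}\dd=2\re(z_0-z)\le2\rho(k+k_0)\le\frac2q\Lambda^2 .
\end{equation}

Finally, suppose that $|u(t,x_0)|=A+2h$ with $h>0$. Since $|u(t,x)-u(t,x_0)|\le k|x-x_0|^{1/2}$, on the set where $k^2|x-x_0|\le h^2$ we have $|u|\ge A+h$, and so $n-n_0\ge h^2$. As $\delta$ is finite, this forces $k>0$ and $\delta^2\ge2h^6/k^2$. Thus $h^3\le k\delta/\sqrt2\le q^{-1/2}\Lambda^2$. By \eqref{eq:Lambda} this proves \eqref{eq:amp}, even with $2^{5/3}$ in place of $4$.

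The bounds \eqref{eq:kin} and \eqref{eq:amp} give $I=\R$, by Lemma~\ref{lem:local}(i). They also give \eqref{eq:growth} for $Y=X^1$ and, by Lemma~\ref{lem:local}(ii), \eqref{eq:lip} for $Y=X^1$.

\medskip\noindent\textbf{Step 4. The two smaller spaces.}
Let $u_0\in\E_1$. Then $n-1=(n_0-1)+F_x\in C(\R;L^2)$, so $u\in C(\R;\E_1)$, and \eqref{eq:den} follows from \eqref{eq:Lambda} and \eqref{eq:delta}. Since $n+n_0-2\in H^1$, we may integrate by parts in \eqref{eq:balance}:
\[
 k^2-k_0^2=\frac q2\int(n-n_0)(n+n_0-2)\dd=\frac q2\bigl(\|n-1\|_2^2-\|n_0-1\|_2^2\bigr).
\]
This is conservation of energy.

Let $v$ be a second solution with $v_0\in\E_1$ and transfer function $\tilde F$, and put $m=|u|^2-|v|^2$. Take both data in the ball of the theorem, and let $|t|\le T$. The functions $F-\tilde F$ and $(F-\tilde F)_{xx}$ are linear expressions in $\bar uu_x-\bar vv_x$. By \eqref{eq:lip} for $X^1$, their $L^2$ norms are at most $C_{q,R,T}\|u_0-v_0\|_{X^1}$. Since $m(t)-m(0)=(F-\tilde F)_x$ and $\|g_x\|_2^2\le\|g\|_2\|g_{xx}\|_2$, we obtain
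\begin{equation}\label{eq:m}
 \|m(t)\|_2\le\|m(0)\|_2+C_{q,R,T}\|u_0-v_0\|_{X^1}.
\end{equation}
This proves \eqref{eq:lip} for $Y=\E_1$.

Now suppose that $u_0,v_0\in1+H^1$, and set $w=u-v$. We have
\[
 N(u)-N(v)=iq\bigl[(n-1)w+mv\bigr]\in C(\R;L^2),
\]
so Duhamel's formula shows that $g=S(-t)w$ belongs to $C^1(\R;L^2)$. Because $S$ is unitary and $n-1$ is real, $|\re\langle g,g_t\rangle|\le q\|mv\|_2\|g\|_2$. Lemma~\ref{lem:calc}(ii) gives
\begin{equation}\label{eq:w}
 \|w(t)\|_2\le\|w(0)\|_2+q\Bigl|\int_0^t\|m(s)v(s)\|_2\,ds\Bigr| .
\end{equation}
Together with \eqref{eq:m}, \eqref{eq:amp} for $v$, and \eqref{eq:lip} for $X^1$, this proves \eqref{eq:lip} for $Y=1+H^1$.

The choice $v\equiv1$ shows that $u-1\in C(\R;H^1)$. Here $A\ge1$, since $u_0\to1$ at infinity. So \eqref{eq:w} with \eqref{eq:den}, and \eqref{eq:kin}, give
\[
 \|u(t)-1\|_2\le\|u_0-1\|_2+D(M-1),\qquad \|u_x(t)\|_2\le k_0+2k_0(M-1).
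\]
The triangle inequality in $\R^2$ turns these into \eqref{eq:aff}. On bounded subsets of $\E_1$ or $1+H^1$, the numbers $A$, $k_0$ and $D$ are bounded. Hence the two remaining cases of \eqref{eq:growth} follow from the case $Y=X^1$, \eqref{eq:den} and \eqref{eq:aff}. \qed

\end{document}
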